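\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\tr}{\mathsf{T}}
\newcommand{\one}{\bm{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Taylor Principle in Production Networks: A Pass-Through Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sectors with different degrees of price stickiness trade inputs, and a central bank responds to inflation in some price index. We ask whether a more than one-for-one response selects a unique bounded equilibrium, whatever the network and the index. Earlier answers cover two sectors, or one special index. The key tool is a static \emph{pass-through function}, which gives the exact response of prices to nominal fluctuations growing at one particular rate. We prove that the Taylor principle rules out self-fulfilling fluctuations for every network, index, profile of stickiness and discount factor, and that it is necessary for determinacy. It also guarantees existence if the network's cumulative rigidity is at most $1/(1-\beta)$, where $\beta$ is the discount factor. The constant in this bound is the best possible. Without a bound, existence can fail with three sectors.
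\end{abstract}

\maketitle

\section{Introduction}

The Taylor principle says that a central bank should raise the nominal interest rate more than one for one with lasting inflation. In the one-sector New Keynesian model, this is exactly the condition for a unique bounded equilibrium \citep{BM,Woodford}. Monetary policy is now often studied in models with many sectors and input--output linkages \citep{PSW,LT,Rubbo,AB}. Such models have many inflation rates, and policy could respond to headline, core, producer or wage inflation. \citet{CFG} asked whether this choice matters for determinacy, and found that with two sectors it does not. To our knowledge the question has remained open for general multi-sector economies. This paper answers it.

In our model, each of $N$ sectors has its own Calvo friction. Sectors may buy inputs from one another, wages may be sticky, and labor may be mobile or specific to a sector. The central bank responds to output and to an arbitrary nonnegative index of prices. The difficulty is that lagged relative prices are state variables. Determinacy then depends on $2N$ characteristic roots, and on a rank condition that a count of roots does not settle. The input--output matrix need not be symmetric or even diagonalizable.

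We reduce the problem to a static one. Sticky prices lag behind costs because old prices stay in place, and they run ahead of costs because new prices are forward-looking. For fluctuations whose amplitude grows by the factor $\beta^{-1/2}$ per period, the two effects cancel at every frequency. Prices then respond as in a static economy where only some firms can adjust. We call this response the \emph{pass-through function}. Its sign properties are enough to control all bounded equilibria.

We obtain three results. First, the Taylor principle implies that there is \emph{at most one} bounded equilibrium. This holds for any number of sectors, any network, any index and any discount factor, with no genericity assumption. If the principle is violated, the economy is never determinate.

Second, the principle also gives \emph{existence}, and so is necessary and sufficient for determinacy, under a simple condition on the network. Add up the inverse Phillips curve slopes of a sector and of its direct and indirect suppliers, weighted by cost shares. We call the largest such sum the \emph{cumulative rigidity} $L$. With mobile labor, the condition is $(1-\beta)L\le 1$.

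Third, the constant $1$ cannot be raised. Beyond it, a rule that obeys the Taylor principle can generate explosive cycles, so that almost no initial prices admit a bounded equilibrium. Thus the choice of index never matters for ruling out sunspots, but with three or more sectors it can matter for existence.

\subsection{Related literature}

The closest paper is \citet{CFG}, which treats two sectors without input--output linkages. The model with sticky wages and prices also has two nominal rigidities. Its determinacy condition was found numerically by \citet{Gali}, and established by \citet{FFP} in continuous time and \citet{BP} in discrete time. For general networks, \citet{Rubbo} constructs a divine coincidence index that obeys a one-sector Phillips curve, so that the one-sector logic applies to rules based on that index. We use her index to absorb the output term in the rule, but the targeted index is arbitrary. \citet{AB} derive closed-form dynamics for production networks, and \citet{WL} study the stability of forward-looking price setting in general equilibrium.

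Our methods draw on several sources. Counting stable roots goes back to \citet{BK}, and its winding number form to \citet{Onatski}. Such counts decide determinacy for generic models, whereas our uniqueness proof also verifies the rank condition. The pairing of $z$ with $1/(\beta z)$ is classical in discounted optimization \citep{LL}. A Taylor rule destroys this pairing of roots, but we show that the symmetry of the pricing equations alone suffices. In one special case, Theorem \ref{thm:exist}(c), we decompose pass-through along the eigenvectors of a self-adjoint interaction matrix, as \citet{GGGTT} do in a static oligopoly.

\section{Sticky prices and pass-through}

Vectors and matrices are in bold, $\one$ is the vector of ones, and $\dd{\cdot}{\cdot}$ is the bilinear dot product. Inequalities between vectors or matrices hold entry by entry.

\subsection{The economy}

Time is discrete and the discount factor is $\beta\in(0,1)$. Variables are log deviations from an efficient zero-inflation steady state. Sectoral prices are $\bm p_t\in\mathbb R^N$, and inflation is $\bm\pi_t=\bm p_t-\bm p_{t-1}$.

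A representative household has consumption $y_t$, risk aversion $\sigma>0$ and expenditure shares $\bm b\ge0$, which sum to one. The consumer price level is $P_t=\dd{\bm b}{\bm p_t}$. Let
\[
n_t=P_t+\sigma y_t ,
\]
which is minus the log of the marginal utility of a dollar. With log utility, $n_t$ is nominal spending.

There is no capital, so current prices and $n_t$ determine marginal costs. Markups do not change if all nominal variables rise together. The vector of markups is therefore $\bm M(\bm p_t-n_t\one)$ for some matrix $\bm M$, which summarizes the real side of the economy.

In the following examples, $\bm\Omega\ge0$ is the matrix of input cost shares and has spectral radius below one. The labor shares are $\bm\alpha=\one-\bm\Omega\one\ge0$. The Domar weights $\bm\lambda^\tr=\bm b^\tr(\bm I-\bm\Omega)^{-1}$ are assumed positive. The inverse Frisch elasticity is $\xi\ge0$.

\begin{example}[Production network]\label{ex:net}
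Technologies have constant returns and arbitrary elasticities of substitution, and labor is mobile. The wage is $P+(\sigma+\xi)y=P+(n-P)/\gamma$, where $\gamma=\sigma/(\sigma+\xi)$. Marginal costs are $\bm\Omega\bm p$ plus $\bm\alpha$ times the wage. Hence
\begin{equation}\label{eq:M}
\bm M=\bm I-\bm\Omega-(1-1/\gamma)\,\bm\alpha\bm b^\tr .
\end{equation}
Sticky wages are included by treating unions as sectors that sell only to firms. We allow any $\gamma>0$ in \eqref{eq:M}.
\end{example}

\begin{example}[Immobile labor]\label{ex:imm}
There are no intermediate inputs, each sector has its own labor market, and goods have elasticity of substitution $\eta\ge0$. Sector $j$ pays the wage $n+\xi[y-\eta(p_j-P)]$. Then $\bm M$ is $1+\xi\eta$ times the matrix \eqref{eq:M}, with $\bm\Omega=0$ and $\gamma=\sigma(1+\xi\eta)/(\sigma+\xi)$. After absorbing the factor $1+\xi\eta$ into the Phillips curve slopes below, this is a case of Example \ref{ex:net}.
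\end{example}

\begin{example}[Network with immobile labor]\label{ex:both}
Technologies and the consumption basket are Cobb--Douglas, and labor is specific to each sector. Let $\bm e$ be log total costs, $\bm\mu$ log markups and $\bm\Lambda=\diag(\bm\lambda)$. Market clearing reads $\bm\Lambda(\bm e+\bm\mu)=(P+y)\bm b+\bm\Omega^\tr\bm\Lambda\bm e$. Sector $j$ pays the wage $(1-\vartheta)n+\vartheta e_j$, where $\vartheta=\xi/(1+\xi)$. Eliminating $\bm e$ gives
\begin{equation}\label{eq:MQ}
\bm M=(\bm I-\bm Q)^{-1}\big[\bm I-\bm\Omega-(1-1/\gamma)\,\bm\alpha\bm b^\tr\big],
\end{equation}
with $\gamma=\sigma(1+\xi)/(\sigma+\xi)$ and $\bm Q=\vartheta\diag(\bm\alpha)\bm\Lambda^{-1}(\bm I-\bm\Omega^\tr)^{-1}\bm\Lambda$. Note that $\bm Q\ge0$ and $\bm\lambda^\tr\bm Q=\vartheta\bm\lambda^\tr$.
\end{example}

\subsection{Equilibrium}

If a share $q_j\in(0,1)$ of the prices in sector $j$ stays fixed each period, its Phillips curve has slope $\kappa_j=(1-q_j)(1-\beta q_j)/q_j$. Every positive slope arises in this way. Let $\bm K=\diag(\kappa_1,\dots,\kappa_N)$ and $\bm B=\bm K\bm M$.

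Given $\bm p_{-1}$, an \emph{equilibrium} is a sequence $(\bm p_t,n_t,i_t)_{t\ge0}$ satisfying the Phillips curves, the Euler equation and the policy rule:
\begin{align}
\bm\pi_t&=\beta\bm\pi_{t+1}-\bm B(\bm p_t-n_t\one),\label{eq:PC}\\
i_t&=n_{t+1}-n_t,\label{eq:EE}\\
i_t&=\phi\dd{\bm\omega}{\bm\pi_t}+\psi\,(n_t-P_t).\label{eq:TR}
\end{align}
Here $\phi,\psi\ge0$, and the response to output is $\psi\sigma$. The weights $\bm\omega\ge0$ of the \emph{target index} sum to one.

An equilibrium is \emph{bounded} if $\bm\pi_t$ and $\bm x_t=\bm p_t-n_t\one$ are bounded. The economy is \emph{determinate} if for every $\bm p_{-1}$ there is exactly one bounded equilibrium, and along it $(\bm\pi_t,\bm x_t)\to0$.

Uniqueness under perfect foresight also rules out sunspots. Indeed, add shocks and conditional expectations to \eqref{eq:PC}--\eqref{eq:TR}, and take two bounded solutions with the same shocks and initial prices. The date-$0$ expectation of their difference is a bounded equilibrium from $\bm p_{-1}=0$. If that equilibrium must be zero, the two solutions agree at date $0$, and by induction at every date.

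\subsection{Pass-through}

Fix $s\ge0$. Consider a static economy in which $n$ rises by one and a share $\kappa_j/(\kappa_j+s)$ of the firms in sector $j$ can match the change in marginal cost. Prices then solve $s\bm p+\bm B(\bm p-\one)=0$, so they equal
\[
\bm T(s)=(s\bm I+\bm B)^{-1}\bm B\one .
\]
This is the \emph{pass-through function}. Write $T_\omega=\dd{\bm\omega}{\bm T}$ and $T_b=\dd{\bm b}{\bm T}$. Our only assumption is that this static expansion lowers neither the target index nor output.

\begin{assumption}\label{ass}
For every $s\ge0$, the matrix $s\bm I+\bm B$ is invertible, $T_\omega(s)\ge0$ and $T_b(s)\le1$.
\end{assumption}

\begin{prop}\label{prop:ass}
Examples \ref{ex:net}--\ref{ex:both} satisfy Assumption \ref{ass} for every $\bm K$ and every target index.
\end{prop}

\begin{proof}
It suffices to treat \eqref{eq:MQ}, since $\vartheta=0$ and $\bm Q=0$ give \eqref{eq:M}. Let
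\[
\bm Z(s)=\bm I-\bm\Omega+s(\bm I-\bm Q)\bm K^{-1}.
\]
For $s>0$, its off-diagonal entries are nonpositive and $\bm\lambda^\tr\bm Z(s)=\bm b^\tr+s(1-\vartheta)\bm\lambda^\tr\bm K^{-1}$ is strictly positive. So $\bm Z(s)$ is a nonsingular M-matrix and has a nonnegative inverse. The same is true of $\bm Z(0)$.

Put $\bm T^0=\bm Z^{-1}\bm\alpha\ge0$. Then $T^0_b=\dd{\bm b}{\bm T^0}\le\bm\lambda^\tr\bm Z\bm T^0=\dd{\bm\lambda}{\bm\alpha}=1$. Therefore
\[
A=T_b^0+\gamma(1-T_b^0)
\]
is positive and at least $T_b^0$. We have
\[
s\bm I+\bm B=\bm K(\bm I-\bm Q)^{-1}\big[\bm Z-(1-1/\gamma)\bm\alpha\bm b^\tr\big],
\qquad
\bm B\one=\bm K(\bm I-\bm Q)^{-1}\bm\alpha/\gamma .
\]
The matrix in brackets has determinant $(A/\gamma)\det\bm Z\ne0$, and it maps $\bm T^0$ to $A\bm\alpha/\gamma$. Hence
\begin{equation}\label{eq:TA}
\bm T=\bm T^0/A ,
\end{equation}
which gives $\bm T\ge0$ and $T_b\le1$.
\end{proof}

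We maintain Assumption \ref{ass} from now on. Define
\[
S(s)=\dd{\bm b}{(s\bm I+\bm B)^{-1}\one}.
\]
Since $sS(s)=1-T_b(s)$, we have $S\ge0$ on $[0,\infty)$.

\section{The Taylor principle: Uniqueness}

Suppose that all prices and $n$ rise by one unit per period forever. Then \eqref{eq:PC} gives $n-P=(1-\beta)S(0)$, and the rule raises the interest rate by
\[
\Phi=\phi+\psi(1-\beta)S(0).
\]
The \emph{Taylor principle} is the inequality $\Phi>1$. It holds whenever $\phi>1$, and with one sector it is the textbook condition.

\begin{thm}\label{thm:unique}
Let $\beta\in(0,1)$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\Phi>1$, then for every $\bm p_{-1}$ there is at most one bounded equilibrium.
\item[(b)] If $\Phi\le1$, the economy is not determinate.
\end{enumerate}
In particular, this holds in Examples \ref{ex:net}--\ref{ex:both} for every network, every profile of stickiness and every target index.
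\end{thm}

Appendix \ref{app:unique} contains the proof. To see the idea, let $\psi=0$ and consider a fluctuation $n_t=z^t$. The Phillips curves are solved by $\bm p_t=\bm T(s(z))z^t$, where
\begin{equation}\label{eq:s}
s(z)=(1-1/z)(1-\beta z)=1+\beta-\beta z-1/z .
\end{equation}
For $z\ne1$, the Euler equation and the rule then require $z=\phi\,T_\omega(s(z))$.

On the circle $|z|=\beta^{-1/2}$, the number $s(z)$ is real and positive. Every price moves in phase with $n$, however long its supply chain. But a self-sustaining fluctuation needs the target index to run one period ahead of $n$. So no complex root lies on this circle, and the number of roots inside it is either $N-1$ or $N$. In the second case, the Taylor principle places one of them on the real line above $1$. At most $N-1$ stable roots remain, one for each lagged relative price. The proof goes beyond this count and shows that no combination of stable modes is consistent with $\bm p_{-1}=0$.

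\section{Existence: The role of cumulative rigidity}

Theorem \ref{thm:unique} leaves open that there are too few stable roots. The relevant statistic in Example \ref{ex:net} is the \emph{cumulative rigidity}
\[
L=\max_j\ \sum_k\frac{\big[(\bm I-\bm\Omega)^{-1}\big]_{jk}}{\kappa_k}.
\]

\begin{thm}\label{thm:exist}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The economy is that of Example \ref{ex:net}, and $(1-\beta)L\le1$.
\item[(b)] The discount factor exceeds a threshold $\bar\beta<1$ that depends only on $(\bm B,\bm b,\bm\omega,\phi,\psi)$.
\item[(c)] The economy is that of Example \ref{ex:net} with $\bm\Omega=0$, and $\bm\omega=\bm b$.
\end{enumerate}
Then the economy is determinate if and only if $\Phi>1$. If $\Phi<1$, there is a continuum of bounded equilibria from $\bm p_{-1}=0$.
\end{thm}

Appendix \ref{app:exist} contains the proof. Condition (a) involves neither the target index, nor the policy coefficients, nor $\gamma$.

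\subsection{Example}

Take quarterly periods and $\beta=0.99$. Suppose that prices in every sector last at most four quarters on average, and that labor is at least $12\%$ of every sector's cost. Then $\kappa_j\ge0.0858$, and the row sums of $(\bm I-\bm\Omega)^{-1}$ are at most $1/0.12$. So $L<98$ and condition (a) holds. In every such network, responding to the inflation of any single sector with a coefficient above one yields determinacy.

\subsection{When existence fails}

Say that an economy is \emph{explosive} if it has no bounded equilibrium for Lebesgue almost every $\bm p_{-1}$.

\begin{prop}\label{prop:fail}
Let $\psi=0$. There are explosive economies of the form in Example \ref{ex:net} in each of the following cases.
\begin{enumerate}
\item[(a)] For any $C>1$ and $\phi>1$: some $\beta$, network and target index with $(1-\beta)L=C$.
\item[(b)] For $\phi=3/2$ and $\gamma=1/2$: some economy with three sectors and no intermediate inputs.
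\item[(c)] For any $\beta\in(0,1)$, $\kappa>0$ and $\phi>1$: a long enough supply chain in which every stage has slope $\kappa$, $\gamma=1$, and the target is consumer price inflation.
\end{enumerate}
\end{prop}

Appendix \ref{app:fail} contains the proof. Part (a) shows that the constant in Theorem \ref{thm:exist}(a) is sharp. Part (b) shows that the index can matter once there are three sectors, because the same economy is determinate under consumer price targeting by Theorem \ref{thm:exist}(c). Part (c) shows that with input--output linkages even consumer price targeting can fail.

The common cause is discounting. Firms weigh future costs slightly too little to offset the inertia of old prices, so each price lags its cost by about $(1-\beta)/\kappa_j$ periods at low frequencies. These lags add up along supply chains. Theorem \ref{thm:exist}(a) says that a total lag of at most one period is harmless. The economies in Proposition \ref{prop:fail} have very rigid prices or very long chains. They mark the limits of the theorem and are not meant as calibrations.

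\section{Conclusion}

The Taylor principle excludes self-fulfilling fluctuations in multi-sector Calvo economies whatever index the central bank targets. The only requirement on the real economy is a pair of static sign conditions, which the standard network models satisfy. Existence is a separate matter. With mobile labor it is guaranteed if $(1-\beta)L\le1$, and no larger constant would do. The results concern the linearized model around zero inflation, and they do not cover capital accumulation or trend inflation.

\appendix

\section{Counting roots}\label{app:roots}

In terms of $(\bm\pi_t,\bm x_t)$, the equilibrium conditions are
\begin{equation}\label{eq:system}
\beta\bm\pi_{t+1}=\bm\pi_t+\bm B\bm x_t,\qquad
\bm x_{t+1}=\bm x_t+\bm\pi_{t+1}-\big(\phi\dd{\bm\omega}{\bm\pi_t}-\psi\dd{\bm b}{\bm x_t}\big)\one .
\end{equation}
This is a linear recursion on $\mathbb R^{2N}$. Equilibria from $\bm p_{-1}$ correspond one to one to trajectories for which $\bm x_0-\bm\pi_0-\bm p_{-1}$ is a multiple of $\one$. The multiple is $-n_0$.

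Let $E_{\rm b}$ be the space of initial points of bounded trajectories, and $E_{\rm s}\subseteq E_{\rm b}$ the stable subspace. Let
\[
J:\mathbb R^{2N}\to\mathbb R^N/\mathbb R\one,\qquad J(\bm\pi,\bm x)=\bm x-\bm\pi .
\]
Bounded equilibria are unique if and only if $J$ is injective on $E_{\rm b}$. The economy is determinate if and only if, in addition, $\dim E_{\rm s}=N-1$. In that case $E_{\rm b}=E_{\rm s}$.

Define
\[
a(s)=1+\psi\beta S(s),\qquad
G(s)=\frac{\phi T_\omega(s)+\psi S(s)}{a(s)},\qquad
d(s)=a(s)\det(s\bm I+\bm B),
\]
and, with $s(z)$ as in \eqref{eq:s},
\[
f(z)=z-G(s(z)).
\]
These are rational functions with real coefficients, and $d$ is a polynomial. By Assumption \ref{ass}, on $[0,\infty)$ we have $a\ge1$, $d>0$ and $0\le G<\infty$. Also $s(z)\ge0$ for $z<0$ and for $1\le z\le1/\beta$. Hence $f$ is continuous on $[1,1/\beta]$, and
\begin{equation}\label{eq:signs}
f(z)<0\ \text{ for } z<0,\qquad f(1)=\frac{1-\Phi}{a(0)} .
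\end{equation}

\begin{lem}\label{lem:char}
Up to a nonzero constant, the characteristic polynomial of \eqref{eq:system} is
\[
\chi(z)=z^{N-1}\det(s\bm I+\bm B)\,\big[z-\phi T_\omega(s)+\psi(\beta z-1)S(s)\big]=z^{N-1}d(s)f(z),
\]
where $s=s(z)$.
\end{lem}

\begin{proof}
The characteristic polynomial is proportional to
\[
\det\begin{pmatrix}(\beta z-1)\bm I&-\bm B\\ -z\bm I+\phi\one\bm\omega^\tr&(z-1)\bm I-\psi\one\bm b^\tr\end{pmatrix}.
\]
The upper left block is scalar and $(\beta z-1)(z-1)=-zs$. So this determinant equals
\[
\det\Big(-z(s\bm I+\bm B)+\one\big[\phi\bm\omega^\tr\bm B+\psi(1-\beta z)\bm b^\tr\big]\Big).
\]
By the formula for a rank-one update, this is $(-1)^N\chi(z)$.
\end{proof}

Write $\wind_\rho F$ for the winding number of $F$ about zero along $|z|=\rho$. Call a real rational function $F$ \emph{upright} at radius $\rho$ if it has no pole on that circle, $F(-\rho)<0$, and $\im F>0$ on the open upper half of the circle.

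\begin{lem}\label{lem:count}
Let $F$ be upright at radius $\rho$, with $F(\rho)\ne0$. Then $\wind_\rho F$ is $1$ if $F(\rho)>0$ and $0$ if $F(\rho)<0$. If moreover $\chi=z^{N-1}DF$, where $D$ is rational, has no zero or pole on the circle, and has $\wind_\rho D=0$, then $\chi$ has exactly $N-1+\wind_\rho F$ roots in $|z|<\rho$.
\end{lem}

\begin{proof}
Along the upper half of the circle, the argument of $F$ stays in $[0,\pi]$ and ends at $\pi$. It starts at $0$ if $F(\rho)>0$ and at $\pi$ otherwise. By conjugation, the lower half contributes the same change. The last claim is the argument principle.
\end{proof}

\begin{lem}\label{lem:near}
There is $\delta>0$, depending only on $(\bm B,\bm b,\bm\omega,\phi,\psi)$, with the following property. If $1\le\rho\le1/\beta$ and $|1/\rho-\beta\rho|\le\delta$, then $f$ is upright at radius $\rho$, and $\re d(s(z))>0$ on $|z|=\rho$.
\end{lem}

\begin{proof}
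For $s\in[0,4]$ and all $\beta\in[0,1]$, we have $\det(s\bm I+\bm B)>0$ and $a(s)\ge1$. By compactness there are $\delta_0,C_0>0$, independent of $\beta$, such that on the rectangle $0\le\re s\le4$, $|\im s|\le\delta_0$, the function $G$ is analytic, $|G'|\le C_0$ and $\re d>0$. Let $\delta=\min\{\delta_0,1/(2C_0)\}$.

For $z=\rho e^{\ii\theta}$,
\[
\re s(z)=1+\beta-(\beta\rho+1/\rho)\cos\theta,\qquad
\im s(z)=(1/\rho-\beta\rho)\sin\theta .
\]
Since $\beta\rho+1/\rho\le1+\beta$, the point $s(z)$ lies in the rectangle. As $G$ is real on $[0,4]$, we have $|\im G(s)|\le C_0|\im s|$ there. So $\im f(z)\ge(\rho-\tfrac12)\sin\theta>0$ for $0<\theta<\pi$. Finally, $f(-\rho)<0$ by \eqref{eq:signs}.
\end{proof}

Let $r=\beta^{-1/2}$. For each $\beta$, Lemma \ref{lem:near} applies to all radii close to $r$.

\section{Proof of Theorem \ref{thm:unique}}\label{app:unique}

\subsection{Part (a)}

By linearity, it suffices to show that a bounded equilibrium with $\bm p_{-1}=0$ is zero.

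For a sequence $v_t$, write $\hat v(z)=\sum_{t\ge0}v_tz^{-t-1}$. The sequences $\bm p_t$ and $n_t$ solve a linear recursion and grow at most linearly. So $\hat{\bm p}$ and $\hat n$ are rational, have all their poles in $|z|\le1$, and vanish at infinity.

Let $z^*=1/(\beta z)$. For a rational function $F$, put $(\Delta F)(z)=F(z)-F(z^*)$, and call $F$ \emph{symmetric} if $\Delta F=0$. The function $s=s(z)$ is symmetric, and so is every rational function of $s$.

\medskip\noindent\emph{Step 1: Reduction to a scalar equation.}
Transforming \eqref{eq:PC} with $\bm p_{-1}=0$ gives
\[
(s\bm I+\bm B)\hat{\bm p}=\hat n\,\bm B\one-\beta\bm p_0 .
\]
Applying $\Delta$ removes the unknown vector $\bm p_0$:
\begin{equation}\label{eq:Dp}
\Delta\hat{\bm p}=\bm T(s)\,\Delta\hat n .
\end{equation}

Let $\bm\nu^\tr=\bm b^\tr\bm B^{-1}$. Up to scale, these are the weights of the divine coincidence index of \citet{Rubbo}. We have $\dd{\bm\nu}{\bm T}=S$, and \eqref{eq:PC} gives $n_t-P_t=\dd{\bm\nu}{\bm\pi_t-\beta\bm\pi_{t+1}}$. Define
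\[
h_t=n_t+\psi\beta\dd{\bm\nu}{\bm p_t},\qquad w_t=\dd{\phi\bm\omega+\psi\bm\nu}{\bm p_t}.
\]
Then \eqref{eq:EE} and \eqref{eq:TR} say that $h_{t+1}-h_t=w_t-w_{t-1}$ for $t\ge0$. Since $w_{-1}=0$, we get $h_{t+1}=h_0+w_t$. That is,
\begin{equation}\label{eq:h}
z\hat h=\frac{h_0z}{z-1}+\hat w .
\end{equation}
By \eqref{eq:Dp}, $\Delta\hat h=a(s)\Delta\hat n$ and $\Delta\hat w=G(s)a(s)\Delta\hat n$. Hence $\hat w-G(s)\hat h$ is symmetric.

Now set
\[
Y=s\hat h+\beta h_0 .
\]
The finite poles of $Y$ lie in $|z|\le1$. Also $Y(\infty)=0$, because $s(z)/z\to-\beta$ and $z\hat h(z)\to h_0$. Using \eqref{eq:h} and $sz/(z-1)=1-\beta z$, we find
\[
fY=h_0\big(1-\beta G(s)\big)+s\big(\hat w-G(s)\hat h\big).
\]
Therefore $fY$ is symmetric.

\medskip\noindent\emph{Step 2: $Y$ vanishes identically.}
Suppose not. Choose $\rho\in(1,r)$ such that Lemma \ref{lem:near} applies at both $\rho$ and $\rho^*=1/(\beta\rho)$, and neither $f$ nor $Y$ vanishes on these two circles. The map $z\mapsto z^*$ sends one circle to the other and reverses its orientation. Symmetry of $fY$ thus gives $\wind_\rho(fY)=-\wind_{\rho^*}(fY)$, or
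\begin{equation}\label{eq:balance}
\wind_\rho f+\wind_{\rho^*}f=-\wind_\rho Y-\wind_{\rho^*}Y .
\end{equation}

By Lemma \ref{lem:count}, each term on the left is at most $1$. Since $Y$ has no poles outside the unit disc, $-\wind_\rho Y$ is the number of its zeros in $|z|>\rho$, including the zero at infinity. The same holds for $\rho^*$. So each term on the right of \eqref{eq:balance} is at least $1$, and all four terms equal $1$. It follows that
\[
f(\rho)>0,\qquad\text{and $Y$ has no finite zero in } |z|>\rho .
\]

The Taylor principle and \eqref{eq:signs} give $f(1)<0$. So $f(z_0)=0$ for some $z_0\in(1,\rho)$, which means that $G(s(z_0))=z_0$. Since $Y$ is finite at $z_0$, symmetry yields
\[
0=f(z_0)Y(z_0)=f(z_0^*)Y(z_0^*)=(z_0^*-z_0)\,Y(z_0^*).
\]
But $z_0^*>r>\rho>z_0$, so neither factor on the right vanishes. This is a contradiction.

\medskip\noindent\emph{Step 3: Conclusion.}
At $z=1/\beta$ we have $s=0$, and $\hat h$ is finite. So $Y\equiv0$ gives $h_0=0$, and then $\hat h\equiv0$. Hence $\Delta\hat n=0$, and $\Delta\hat{\bm p}=0$ by \eqref{eq:Dp}.

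A symmetric rational function with no poles in $|z|>1$ or at infinity has no poles at all, because $|z|\le1$ implies $|z^*|>1$. So $\hat n$ and $\hat{\bm p}$ are constant. They vanish at infinity, and are therefore zero. \qed

\subsection{Part (b)}

If $\Phi=1$, then $\chi(1)=0$. So \eqref{eq:system} has a nonzero constant trajectory, and the economy is not determinate.

If $\Phi<1$, then \eqref{eq:signs} and Lemma \ref{lem:char} show that $\chi(1)>0$ and that $\chi(-1)$ has the sign of $(-1)^N$. The number of roots in $(-1,1)$ therefore has the parity of $N$. Nonreal roots come in pairs, so $\dim E_{\rm s}$ has the parity of $N$ as well. In particular $\dim E_{\rm s}\ne N-1$. \qed

\section{Proof of Theorem \ref{thm:exist}}\label{app:exist}

In each case we factor $\chi=z^{N-1}DF$ as in Lemma \ref{lem:count}, with $\rho=1$ and with $F(1)$ of the same sign as $1-\Phi$. This suffices. If $\Phi>1$, the lemma gives $\dim E_{\rm s}=N-1$, and Theorem \ref{thm:unique}(a) gives determinacy. If $\Phi<1$, it gives $\dim E_{\rm s}=N$, so $J$ has a nontrivial kernel in $E_{\rm s}$. The case $\Phi=1$ is covered by Theorem \ref{thm:unique}(b).

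On the unit circle, $z=e^{\ii\theta}$ gives $s(z)=s_1+\ii s_2$ with
\[
s_1=(1+\beta)(1-\cos\theta)\ge0,\qquad s_2=(1-\beta)\sin\theta .
\]

\subsection{Part (a)}

Let $\bm B^0=\bm K(\bm I-\bm\Omega)$. The matrix $-\bm B^0$ generates a continuous-time Markov chain that is killed in finite time. Let $\tau_j$ be its lifetime from state $j$. For $\re s\ge0$,
\begin{equation}\label{eq:laplace}
(s\bm I+\bm B^0)^{-1}=\int_0^\infty e^{-st}e^{-t\bm B^0}\,dt,\qquad e^{-t\bm B^0}\ge0 .
\end{equation}
We have $\mathbb E\tau_j=[(\bm B^0)^{-1}\one]_j\le L$. The vector $\bm T^0$ in \eqref{eq:TA} equals $(s\bm I+\bm B^0)^{-1}\bm B^0\one$, so $T^0_j(s)=\mathbb E e^{-s\tau_j}$. Let $\bm S^0(s)=(s\bm I+\bm B^0)^{-1}\one$, so that $\bm T^0=\one-s\bm S^0$.

\begin{lem}\label{lem:sector}
Let $(1-\beta)L\le1$ and $0<\theta<\pi$, and put $s=s(e^{\ii\theta})$. Then every entry of $\bm T^0(s)$ and of $\bm S^0(s)$ lies in the convex cone $\{te^{-\ii\varphi}: t\ge0,\ 0\le\varphi\le\theta\}$.
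\end{lem}

\begin{proof}
Let $\bm R=(s_1\bm I+\bm B^0)^{-1}\ge0$. By \eqref{eq:laplace}, $\bm R\one\le L\one$, and $|(s\bm I+\bm B^0)^{-1}|\le\bm R$ entry by entry.

Let $\bm v(\cdot)$ be either $\bm S^0$ or $\bm T^0$, and put $\bm v_1=\bm v(s_1)>0$. We claim that $\bm R\bm v_1\le L\bm v_1$. For $\bm S^0$, this is $\bm R^2\one\le L\bm R\one$. For $\bm T^0$, differentiation in $s_1$ and Chebyshev's association inequality give
\[
(\bm R\bm v_1)_j=\mathbb E\big[\tau_je^{-s_1\tau_j}\big]\le\mathbb E[\tau_j]\,\mathbb E\big[e^{-s_1\tau_j}\big]\le L(\bm v_1)_j .
\]

The resolvent identity, applied once and then three times, yields
\begin{align*}
\bm v(s)&=\bm v_1-\ii s_2(s\bm I+\bm B^0)^{-1}\bm v_1\\
&=\bm v_1-\ii s_2\bm R\bm v_1-s_2^2\bm R^2\bm v_1+\ii s_2^3\bm R^2(s\bm I+\bm B^0)^{-1}\bm v_1 .
\end{align*}
By hypothesis, $s_2L\le\sin\theta$. The first line gives $|\bm v(s)-\bm v_1|\le(\sin\theta)\bm v_1$. So each nonzero entry of $\bm v(s)$ has argument at most $\arcsin(\sin\theta)\le\theta$ in absolute value. The second line gives
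\[
\im\bm v(s)\le-s_2\bm R\bm v_1+s_2^3\bm R^3\bm v_1\le-s_2(1-s_2^2L^2)\bm R\bm v_1\le0 . \qedhere
\]
\end{proof}

Subscripts $b$ and $\omega$ again denote averages. The proof of Proposition \ref{prop:ass} gives $A=T^0_b+\gamma sS^0_b$ and $\det(s\bm I+\bm B)=(A/\gamma)\det(s\bm I+\bm B^0)$. It also gives $T_\omega=T^0_\omega/A$ and $S=\gamma S^0_b/A$. Since $zs=(\beta z-1)(1-z)$, Lemma \ref{lem:char} becomes $\chi=z^{N-1}DF$ with $D=\det(s\bm I+\bm B^0)/\gamma$ and
\begin{equation}\label{eq:F}
F=zT^0_b-\phi T^0_\omega+\gamma(\beta z-1)(1+\psi-z)S^0_b .
\end{equation}
The determinant has no zeros in the convex set $\re s\ge0$, so $\wind_1D=0$. Directly from \eqref{eq:F}, $F(1)=1-\Phi$ and $F(-1)<0$.

Let $z=e^{\ii\theta}$ with $0<\theta<\pi$. The averages $T^0_b$, $T^0_\omega$ and $S^0_b$ lie in the cone of Lemma \ref{lem:sector}. So the first two terms of \eqref{eq:F} have nonnegative imaginary parts. For the third, $\arg(z-1)=(\pi+\theta)/2$ implies
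\[
\frac{\pi+\theta}{2}<\arg(\beta z-1)<\pi,\qquad \frac{\theta-\pi}{2}\le\arg(1+\psi-z)<0 .
\]
The product of these two factors has argument in $(\theta,\pi)$. The third term thus has positive imaginary part unless $S^0_b=0$. In that case $T^0_b=1$, and the first term has positive imaginary part. Hence $F$ is upright. \qed

\subsection{Part (b)}

If $1-\beta\le\delta$, then Lemma \ref{lem:near} applies with $\rho=1$. Take $D=d(s(z))$ and $F=f$. \qed

\subsection{Part (c)}

Here $\bm b=\bm\lambda>0$. The matrix $\diag(\bm b)\bm M=\diag(\bm b)-(1-1/\gamma)\bm b\bm b^\tr$ is symmetric, and it is positive definite by the Cauchy--Schwarz inequality. So $\bm B$ is self-adjoint and positive definite for the inner product $(\bm u,\bm v)=\bm u^\tr\diag(\bm b)\bm K^{-1}\bm v$. Let $\bm u^\ell$ be orthonormal eigenvectors, with eigenvalues $\zeta_\ell>0$.

Since $\dd{\bm b}{\bm v}=\gamma(\bm B\one,\bm v)$ for all $\bm v$, we have
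\[
T_b(s)=\sum_\ell\frac{m_\ell\,\zeta_\ell}{s+\zeta_\ell},\qquad
S(s)=\sum_\ell\frac{m_\ell}{s+\zeta_\ell},\qquad
m_\ell=\gamma\zeta_\ell(\one,\bm u^\ell)^2\ge0 .
\]
Take $D=\prod_\ell(s+\zeta_\ell)$, which has winding number zero, and $F=z-\phi T_b+\psi(\beta z-1)S$. Then $F(1)=1-\Phi$ and $F(-1)<0$.

On the open upper half of the unit circle, $\im s>0$, so $\im T_b\le0$. Moreover,
\[
\frac{\beta z-1}{s+\zeta_\ell}=-\Big[\frac{\zeta_\ell}{1-\beta z}+1-\frac1z\Big]^{-1}.
\]
The bracket has positive imaginary part, and hence so does this expression. Thus $F$ is upright. \qed

\section{Proof of Proposition \ref{prop:fail}}\label{app:fail}

\begin{lem}\label{lem:explosive}
If $\Phi>1$ and $f$ has a nonreal zero $z_1$ with $1<|z_1|<r$, then the economy is explosive.
\end{lem}

\begin{proof}
Choose $\rho\in(|z_1|,r)$ close to $r$ with $f(\rho)\ne0$. By Lemmas \ref{lem:count} and \ref{lem:near}, $\chi$ has $N-1$ roots in $|z|<\rho$ if $f(\rho)<0$, and $N$ if $f(\rho)>0$. In the second case one root lies in $(1,\rho)$, since $f(1)<0$. In both cases $z_1$ and $\bar z_1$ are further roots. So at most $N-3$ roots lie in the closed unit disc, and $J(E_{\rm b})$ is a proper subspace of $\mathbb R^N/\mathbb R\one$.
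\end{proof}

For parts (a) and (b), let $\beta=1-\varepsilon$ and $\bm K=\varepsilon\widetilde{\bm K}$, with $\widetilde{\bm K}$ and $\bm M$ fixed. Since $\psi=0$, we have $G(s)=g(s/\varepsilon)$, where $g$ is the function $\phi T_\omega$ computed with the slopes $\widetilde{\bm K}$. Likewise $(1-\beta)L$ is the cumulative rigidity computed with $\widetilde{\bm K}$.

\begin{lem}\label{lem:cross}
Suppose that $\phi>1$, and that $g(u_0)=1$ and $g'(u_0)>1$ for some $u_0>0$. Then the economy is explosive for all small $\varepsilon$.
\end{lem}

\begin{proof}
Let $U$ be the analytic function near $0$ with $U(0)=u_0$ and $g(U(v))=1+v$. The point $z=1+v$ is a zero of $f$ if $s(z)=\varepsilon U(v)$. Since $s(1+v)=\varepsilon v-v^2/(1+v)$, this equation reads
\[
v^2=-\varepsilon H(v),\qquad H(v)=(1+v)\big(U(v)-v\big).
\]
Here $H(0)=u_0$ and $H'(0)=u_0-1+1/g'(u_0)$. Applying the implicit function theorem to $v=\ii\sqrt\varepsilon\sqrt{H(v)}$ gives a solution
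\[
v=\ii\sqrt{\varepsilon u_0}-\tfrac12\varepsilon H'(0)+O(\varepsilon^{3/2}).
\]
It is nonreal for small $\varepsilon$, and
\[
|1+v|^2=1+\varepsilon\big(1-1/g'(u_0)\big)+O(\varepsilon^{3/2}).
\]
This lies strictly between $1$ and $r^2=1/(1-\varepsilon)$ for small $\varepsilon$. Lemma \ref{lem:explosive} now applies.
\end{proof}

The hypothesis on $g$ survives perturbations that are small in $C^1$ near $u_0$. So it suffices to verify it for the limit of a sequence of economies. The limits below follow from \eqref{eq:TA}, and they hold with first derivatives, locally uniformly in $u>0$.

A \emph{supply chain} is a network in which sector $1$ uses only labor and each sector $j>1$ uses only good $j-1$. If all its slopes equal $\kappa$, then $T^0_j(s)=(1+s/\kappa)^{-j}$.

\subsection{Part (a)}

Fix $c\in(1,C)$ and $\varrho\in(0,1)$. Take a supply chain with $N$ stages, $\widetilde\kappa_j=N/C$ and $\gamma=1/N$. Then $(1-\beta)L=C$. Let $\bm b$ put weight $1-1/N$ on stage $\lfloor Nc/C\rfloor$ and the rest on stage $N$. Let $\bm\omega$ put weight $\varrho$ on stage $1$ and the rest on stage $N$. As $N\to\infty$, $g$ converges to
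\[
g_\infty(u)=\phi\big[\varrho e^{cu}+(1-\varrho)e^{-(C-c)u}\big].
\]

Fix $u_1$ with $\phi e^{-(C-c)u_1}<1$. On any bounded subinterval of $[u_1,\infty)$, we have $g_\infty<1$ once $\varrho$ is small. But $g_\infty(u)\to\infty$ as $u\to\infty$. So for small $\varrho$ there is $u_0>u_1$ with $g_\infty(u_0)=1$, and $u_0\to\infty$ as $\varrho\to0$. Then
\[
g_\infty'(u_0)=c-C\phi(1-\varrho)e^{-(C-c)u_0}\longrightarrow c>1 .
\]
Choose $\varrho$ small, then $N$ large, and apply Lemma \ref{lem:cross}. \qed

\subsection{Part (b)}

Let $\bm\Omega=0$, $\widetilde{\bm K}=\diag(1/m,\,1/10,\,m)$, $\bm b=(1/m,\,1-2/m,\,1/m)$ and $\bm\omega=(1/2,\,0,\,1/2)$. As $m\to\infty$, $g$ converges to
\[
g_\infty(u)=\frac32\cdot\frac{1+10u}{2+10u}.
\]
We have $g_\infty(1/10)=1$ and $g_\infty'(1/10)=5/3$. Choose $m$ large and apply Lemma \ref{lem:cross}. \qed

\subsection{Part (c)}

Take a supply chain with $N$ stages and $\gamma=1$, and let $\bm b=\bm\omega$ put all weight on stage $N$. Then $f(z)=z-\phi\,(1+s(z)/\kappa)^{-N}$. As $N\to\infty$,
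\[
f(1+v/N)\longrightarrow1-\phi e^{-(1-\beta)v/\kappa}
\]
locally uniformly in $v\in\mathbb C$. The limit vanishes at $v_0=\kappa(\log\phi+2\pi\ii)/(1-\beta)$, which is nonreal and has positive real part. By Hurwitz's theorem, for large $N$ the function $f$ has a zero $1+v_N/N$ with $v_N\to v_0$. This zero is nonreal and has modulus in $(1,r)$ for large $N$. Lemma \ref{lem:explosive} applies. \qed

\end{document}
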